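# A short proof of the minimum color degree theorem for rainbow cycles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Czygrinow, Molla, Nagle and Oursler proved that an edge-colored graph on $n\ge 432\ell$ vertices with minimum color degree at least $(n+1)/2$ contains a rainbow cycle of length $\ell$. We give a short, self-contained proof, based on a double count over all starting vertices of a path. It also lowers the requirement to $n\ge 240\ell$.

## 1. Introduction

Let $G$ be a finite simple graph on $n$ vertices with an arbitrary edge-coloring $c$. A subgraph is *rainbow* if its edges have distinct colors. The *minimum color degree* $\delta^c(G)$ is the least number of distinct colors on the edges at a vertex.

**Known results.** H. Li [5] and, independently, B. Li, Ning, Xu and Zhang [6] proved that $\delta^c(G)\ge (n+1)/2$ forces a rainbow triangle. Czygrinow, Molla, Nagle and Oursler [3, Theorems 1.2 and 1.4] proved that the same condition forces a rainbow $C_\ell$ whenever $\ell\ge3$ and $n\ge432\ell$. A rainbow $K_{\lfloor n/2\rfloor,\lceil n/2\rceil}$ shows that the degree condition is sharp for odd $\ell$. For even $\ell$ and sufficiently large $n$, the same authors used the regularity lemma to show that $(n+5)/3$ suffices [4].

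Recently, Chen and L. Li [1, Theorem 3.5] showed that, even slightly below the threshold, a rainbow triangle forces longer odd rainbow cycles. Together with the triangle theorem, this reproves the odd case when $n$ is at least quadratic in $\ell$. Their proof uses the lemmas of [3] and adapts both of its main cases. We know of no earlier proof simpler than that of [3], and of no better constant than $432$.

We prove the following.

**Theorem.** *Let $\ell\ge3$, and let $G$ be an edge-colored graph on $n$ vertices with $\delta^c(G)>n/2$ and $\delta^c(G)\ge120\ell$. Then $G$ contains a rainbow $C_\ell$. In particular, this holds whenever $n\ge240\ell$ and $\delta^c(G)\ge(n+1)/2$.*

**What is new.** The main contribution is the proof. The argument in [3] works at the center of a largest monochromatic star and counts "separating" and "restricted" colors there. It then splits into two cases. The first bounds the size of the star and makes a second count. The second builds an alternating path, with subcases for the parity of $\ell$. This gives a quadratic bound on $n$, and a further argument about the maximum degree makes it linear.

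We average over all starting vertices instead. One double count (Lemma 1) and one degree comparison (Lemma 3) replace all of these steps and give the linear bound directly. All lengths $\ell\ge5$ are treated together in Section 2. Section 3 gives direct proofs for $\ell=3,4$, so no earlier result on rainbow cycles is used.

We keep two ideas from [3]. One is the list of obstructions to closing a path [3, Proposition 3.4]. The other is to combine a triangle with an approximate form of the theorem in order to reach more vertices [3, Corollaries 3.6 and 3.7]. The auxiliary digraph defined next is standard; see, for example, [2, Section 2].

**Arcs.** Put $d=\delta^c(G)$. Let each vertex $x$ select exactly $d$ incident edges of distinct colors, and delete every edge selected by neither of its ends. Each vertex still sees at least $d$ colors.

If $x$ selects $xy$, we call $x\to y$ an *arc*, and we put $N^+(x)=\{y:x\to y\}$ and $N^-(y)=\{x:x\to y\}$. Both $x\to y$ and $y\to x$ may be arcs. There are exactly $nd$ arcs, and

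$$\text{at most one arc of each color leaves each vertex.}\tag{$*$}$$

Paths are paths of $G$ and need not follow arcs. The length of a path is its number of edges.

## 2. Cycles of length at least five

Throughout this section, $\ell\ge5$, the graph $G$ has no rainbow $C_\ell$, and $d>\max\{n/2,\,10\ell\}$.

Every vertex reaches about $d$ vertices by rainbow paths of length $\ell-2$. Lemma 1 says that, for suitable paths, the average vertex cannot reach many more. We obtain a contradiction by showing that a quarter of the vertices do.

Call a color *heavy at $z$* if it appears on more than six edges at $z$. All other colors, including those absent at $z$, are *light at $z$*. If $h$ colors are heavy at $z$, then

$$d+6h\le\deg z<2d,\qquad\text{so}\qquad h<d/6. \tag{1}$$

A *$z$-path* is a rainbow path that starts at $z$ and uses only colors light at $z$. From $(*)$ and (1) we get the following.

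**Greedy step.** *Let $z,u$ be vertices, and let $H$ be a subgraph with at most $\ell$ vertices and at most $\ell$ edges. Then at least $\frac56d-2\ell>0$ vertices $w\in N^+(u)\setminus V(H)$ are such that $c(uw)$ is light at $z$ and does not appear on $H$.*

In particular, every vertex $z$ has a $z$-path of length $\ell-3$. For such a path $P$ with last vertex $u$, put
$$Y(P)=\{y\in N^+(u): Py\text{ is a rainbow path}\}.$$
The new color $c(uy)$ need not be light. By $(*)$,

$$|Y(P)|\ge d-2\ell. \tag{2}$$

**Lemma 1.** *For every vertex $z$, let $P_z$ and $Q_z$ be $z$-paths of length $\ell-3$, possibly equal. Put $Y_z=Y(P_z)\cup Y(Q_z)$ and $m=\frac1n\sum_z|Y_z|$. Then*
$$m\,(d-8\ell)\le d\,(n-d).$$

*Proof.* We count the $nmd$ triples $(z,y,x)$ with $y\in Y_z$ and $y\to x$. Given $z$ and $y$, let $R=P_zy$ if $y\in Y(P_z)$, and let $R=Q_zy$ otherwise. Thus $R$ is a rainbow path of length $\ell-2$ from $z$ to $y$. First consider two types of triple.

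* **Type 1:** $x\not\to z$, or $c(xz)=c(yx)$. Given the arc $y\to x$, there are at most $(n-d)+1$ choices for $z$, by $(*)$.
* **Type 2:** $x\to z$, and $c(xz)$ is the last color of $R$. Given the arc $x\to z$, there are at most two choices for $y$. Indeed, $y$ is the head of an arc of color $c(xz)$ that leaves the last vertex of $P_z$ or of $Q_z$.

There are $nd$ arcs, so at most $nd(n-d+3)$ triples have one of these types.

In every other triple, $yxz$ is a rainbow path. It does not close $R$ to a rainbow $C_\ell$. Hence $x$ lies on $R$, or $c(yx)$ appears on $R$, or $c(xz)$ is one of the first $\ell-3$ colors of $R$, which are light at $z$. Given $z$ and $y$, this leaves at most
$$\ell+\ell+6(\ell-3)=8\ell-18$$
choices for $x$. Adding the two bounds and dividing by $n$ gives
$$md\le d(n-d+3)+m(8\ell-18).$$
By (2) we have $18m\ge18(d-2\ell)\ge3d$, and the lemma follows. ∎

**Corollary 2.** *Every edge-colored graph $F$ with at least one vertex and no rainbow $C_\ell$ satisfies $\delta^c(F)\le |V(F)|/2+5\ell$.*

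*Proof.* In this proof write $n=|V(F)|$ and $d=\delta^c(F)$, and suppose that $d>n/2+5\ell$. Since $n>d$, we have $d>10\ell$. So Lemma 1 and (2) apply to $F$, with its own arcs, and give
$$d(n-d)\ge(d-2\ell)(d-8\ell)\ge d(d-10\ell).$$
Thus $d\le n/2+5\ell$, a contradiction. ∎

Call a vertex $z$ *good* if there are vertices $v,v'$ such that both $zv$ and $zv'v$ are $z$-paths. Otherwise call it *bad*.

**Lemma 3.** *More than $n/4$ vertices are good.*

*Proof.* We may assume that some vertex is bad. Among the bad vertices choose $z$ of least degree, and let $h$ colors be heavy at $z$. Let $L$ be the set of $v\in N^+(z)$ for which $c(zv)$ is light at $z$. By $(*)$ and (1), $|L|\ge d-h>\frac56d$.

Let $vv'$ be an edge inside $L$. Since $c(zv)\ne c(zv')$, we may name its ends so that $zv'v$ is rainbow. As $z$ is bad, $c(vv')$ must be heavy at $z$. Every edge was selected by one of its ends, and each vertex selected at most $h$ edges with colors heavy at $z$. So $L$ spans at most $h|L|$ edges.

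On the other hand, each bad vertex of $L$ has degree at least $\deg z\ge d+6h$. Its number of neighbors in $L$ is therefore at least
$$(d+6h)-(n-|L|)\ge 2d-n+5h\ge5h+1.$$
Hence $L$ contains at most $2h|L|/(5h+1)\le\frac25|L|$ bad vertices. It follows that at least $\frac35|L|>d/2>n/4$ vertices are good. ∎

**Proof of the Theorem for $\ell\ge5$.** Suppose that $G$ is a counterexample, so $d\ge120\ell$. We choose the paths for Lemma 1. If $z$ is bad, choose $P_z$ and $Q_z$ arbitrarily. Then $|Y_z|\ge d-2\ell$ by (2).

Now let $z$ be good, with $z$-paths $zv$ and $zv'v$. Starting from the triangle $zv'v$, use the greedy step $\ell-5$ times to attach a path from $v$ to some vertex $u$ (so $u=v$ if $\ell=5$). The resulting graph $H$ has $\ell-2$ vertices and $\ell-2$ edges. It contains two $z$-paths ending at $u$: a path $P$ of length $\ell-3$ and a path $P'$ of length $\ell-4$.

One more greedy step from $u$ gives a set $A\subseteq N^+(u)$ with $|A|\ge\frac56d-2\ell$ such that $Pw$ and $P'w$ are $z$-paths for every $w\in A$. By Corollary 2 applied to $G[A]$, and by $(*)$, some $w\in A$ satisfies
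$$|A\setminus N^+(w)|\ge\tfrac12|A|-5\ell\ge\tfrac5{12}d-6\ell.$$
Take $P_z=P$ and $Q_z=P'w$. Since $A\subseteq Y(P_z)$ and $Y(Q_z)\subseteq N^+(w)$,
$$|Y_z|\ge|Y(Q_z)|+|A\setminus N^+(w)|\ge(d-2\ell)+\left(\tfrac5{12}d-6\ell\right).$$

By Lemma 3 and $\ell\le d/120$, we have
$$m\ge d-2\ell+\tfrac14\left(\tfrac5{12}d-6\ell\right)\ge\tfrac{43}{40}d
\qquad\text{and}\qquad d-8\ell\ge\tfrac{14}{15}d.$$
Therefore $m(d-8\ell)\ge\frac{602}{600}d^2>d(n-d)$, contradicting Lemma 1. ∎

## 3. Triangles and quadrilaterals

In both cases we show that not every closed directed walk of the required length can repeat a color.

**Proof of the Theorem for $\ell=3$.** Let $t$ be the number of directed triangles. Call an arc *one-way* if its reverse is not an arc, and let $a$ be the number of one-way arcs. Then $a\le\binom n2<nd$.

An arc $z\to y$ lies in
$$|N^+(y)\cap N^-(z)|\ge d+|N^-(z)|-n$$
directed triangles. If the arc is one-way, this bound improves by $2$, because neither $y$ nor $z$ lies in $N^+(y)\cup N^-(z)$. Summing over all arcs and using $\sum_{z\to y}|N^-(z)|=nd^2$, we get
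$$3t\ge nd(2d-n)+2a\ge nd+2a>3a.$$

A directed triangle that is not rainbow has two consecutive arcs $y\to x\to z$ of the same color. By $(*)$, the arc $y\to x$ is one-way and determines $z$. So at most $a$ directed triangles are not rainbow. Since $t>a$, there is a rainbow triangle. ∎

For $\ell=4$ we use Schur's inequality [7]: the eigenvalues $\lambda_1,\dots,\lambda_n$ of an $n\times n$ matrix $M$ satisfy $\sum_i|\lambda_i|^2\le\sum_{i,j}|M_{ij}|^2$. It follows at once from unitary triangularization.

**Proof of the Theorem for $\ell=4$.** Let $M_{xy}=1$ if $x\to y$, and $M_{xy}=0$ otherwise. Every row sums to $d$, so we may take $\lambda_1=d$. Then
$$\sum_{i\ge2}|\lambda_i|^2\le nd-d^2<d^2.$$
Non-real eigenvalues come in conjugate pairs, so each of them has $|\lambda_i|^2\le d^2/2$. Hence the number of closed directed walks of length four is
$$\operatorname{tr}M^4\ \ge\ d^4-\sum_{\lambda_i\notin\mathbb R}|\lambda_i|^4\ \ge\ d^4/2.$$

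Fix two of the four arc positions. At most $nd^2$ of these walks have the same color in both positions. To see this, shift cyclically so that neither position is last, and then choose the initial vertex and the first three arcs in order. By $(*)$, the later of the two equally colored arcs is forced.

Thus at most $6nd^2<12d^3\le d^4/2$ of the walks repeat a color, since $d\ge24$. Some closed walk therefore has four distinct colors. It has four distinct edges, so it is a rainbow $C_4$. ∎
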